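\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{$k$-frames of arbitrary unimodular lattices and
near-extremal Type~I $\ZZ_k$-codes of length 48}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every unimodular lattice $L$ in every dimension $n$, we determine the
integers $k \ge n^{c_0}$ such that $L$ contains a $k$-frame, where $c_0$ is
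an absolute constant. The exponent $c_0$ cannot be smaller than $2$.
We also show that a certain optimal odd unimodular lattice in dimension $48$
contains a $k$-frame if and only if $k \ge 5$. Consequently, a near-extremal
Type~I $\ZZ_k$-code of length $48$ exists for every $k \ge 2$, which answers
a question of Harada.
\end{abstract}

\section{Introduction}\label{Sec:1}

A $k$-frame of a lattice in dimension $n$ is a set of $n$ mutually orthogonal
lattice vectors of norm $k$. The $k$-frames of a unimodular lattice correspond
to the self-dual $\ZZ_k$-codes from which the lattice arises by
Construction~A. Thus, frames of lattices with large minimum norms give codes
with large minimum Euclidean weights.

Frames have mostly been found for one lattice at a time. The Leech lattice has
a $2k$-frame for all $k \ge 2$~\cite{Chapman,GH01}, and the odd Leech lattice
has a $k$-frame for all $k \ge 3$~\cite{Miezaki}. Harada and
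Miezaki~\cite{HM} used frames to construct extremal Type~II $\ZZ_{2k}$-codes
of lengths $32,40,48,56,64$ for all $k$, and of length $72$ for even
$k \ge 4$. Harada~\cite{H15} determined the possible $k$ for nine odd
unimodular lattices in dimensions $12,16,20,28,32$ and $36$. In dimensions
$40$ and $44$, he showed that each $k \ge 4$ occurs for some extremal odd
lattice, which depends on $k$. In dimension $48$, infinitely many $k$ were
left open, and he asked whether there is a near-extremal Type~I
$\ZZ_{17}$-code of length $48$.

In this paper, we treat all unimodular lattices at once. We call a positive
integer $k$ {\em $n$-admissible} if $4 \mid n$, or if $n \equiv 2 \pmod 4$
and $k$ is a sum of two squares, or if $n$ is odd and $k$ is a square.
A unimodular lattice $L$ in dimension $n$ can contain a $k$-frame only if
$k$ is $n$-admissible, and $k$ must be even when $L$ is even. Our main result
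is that
\begin{quote}
{\em these conditions are sufficient as soon as $k \ge n^{c_0}$, where $c_0$
is an absolute constant}
\end{quote}
(Theorem~\ref{thm:main}). A polynomial threshold is unavoidable, since for
large $n$ the conditions fail to be sufficient for some $k \ge n^2/800$
(Theorem~\ref{thm:lower}). The constant $c_0$ given by the proof is very
large, so small $k$ still require explicit constructions. We give these in
dimension $48$, where we determine all $k$ for a single optimal odd
unimodular lattice (Theorem~\ref{thm:48}). This settles all the cases left
open in~\cite{H15}.

For a fixed dimension, the existence of $k$-frames for large $k$ follows from
the equidistribution of Hecke points, by the method of~\cite{COU,GMO}.
Chenevier~\cite{Ch1,Ch2} proved such equidistribution for Kneser neighbors,
and \cite[Theorem~B]{Ch2} already gives $t^2$-frames in odd unimodular
lattices for large odd $t$. The point of Theorem~\ref{thm:main} is the
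dependence on $n$. The number of unimodular lattices grows like
$n^{n^2/4}$, and a direct use of the spectral gap gives no polynomial bound.
We therefore use equidistribution only in bounded dimensions.

The sections are arranged as follows. Section~\ref{sec:Pre} collects
definitions and known results. Section~\ref{sec:tools} gives three
constructions: frames with congruence conditions in a fixed dimension
(Proposition~\ref{prop:fixed}), scaled embeddings of lattices of small rank
(Proposition~\ref{prop:embed}), and a passage from any odd unimodular lattice
to $\ZZ^n$ with polynomial denominators (Proposition~\ref{prop:close}).
In Section~\ref{sec:main}, we prove the three theorems and state their
consequences for codes.

\section{Preliminaries}\label{sec:Pre}

In this section, we fix notation and state the results that we quote.
General references are~\cite{SPLAG,OM}.

\subsection{Unimodular lattices}\label{sec:2U}

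The norm of a vector $x$ is $(x,x)=|x|^2$. A lattice or a quadratic form is
{\em integral} if its Gram matrix has integer entries, and {\em unimodular}
if in addition its determinant is a unit. Lattices over $\ZZ$ are positive
definite. We write $\min(L)$ for the minimum norm, $\oplus$ for orthogonal
sums, and $L_p=L\otimes \ZZ_p$. In the remainder of the paper, $\ZZ_p$,
$\ZZ_\ell$ and $\ZZ_d$ denote rings of $p$-adic, $\ell$-adic and $d$-adic
integers, except in the phrase ``$\ZZ_k$-code'', which refers to $\ZZ/k\ZZ$.
The {\em GS norms} of a basis are the norms of its Gram--Schmidt vectors.
The following facts are standard.

\begin{itemize}
\item[(L1)]
Every unimodular lattice in dimension $n$ is isometric to a lattice in
$\QQ^n$. The odd ones form a single genus, which has only one class if
$n \le 8$.
\item[(L2)]
If a lattice of rank $r$ has a basis with GS norms at most $B$, then its
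covering radius is at most $\sqrt{rB}/2$. The GS norms of the reversed dual
basis are the reciprocals of those of the basis.
\item[(L3)]
A unimodular lattice of rank $r$ has $r$ independent vectors of length at
most $r$~\cite{Ban}. By (L2), its covering radius is at most $r^2$, and it
has a basis with GS norms at least $r^{-2}$.
\item[(L4)]
A unimodular $\ZZ_p$-lattice of rank at least $5$ splits off a hyperbolic
plane~\cite[\S\S92--93]{OM}. A primitive sublattice of corank $s$ in a
unimodular $\ZZ_p$-lattice of rank $n$ contains a unimodular sublattice of
rank at least $n-2s$, since its reduction modulo $p$ has a radical of
dimension at most $s$.
\item[(L5)]
Let $p$ be odd. For two unimodular $\ZZ_p$-lattices $K,K'$ on one space,
there are hyperbolic pairs $x_i,y_i$, integers $a_i\ge 0$ and a lattice $P$ of
rank at most $2$ with $K=\bigoplus_i\langle x_i,y_i\rangle \oplus P$ and
$K'=\bigoplus_i\langle p^{-a_i}x_i,p^{a_i}y_i\rangle \oplus P$
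(the Cartan decomposition; see~\cite[\S82]{OM}).
\end{itemize}

\subsection{Self-dual codes and $k$-frames}

Let $C$ be a self-dual $\ZZ_k$-code of length $n$, where $k\ge2$, and let
$d_E(C)$ be its minimum Euclidean weight. Construction~A gives the unimodular
lattice $A_k(C)=k^{-1/2}\{x\in\ZZ^n \mid x \bmod k\in C\}$, whose minimum
norm is $\min\{k,d_E(C)/k\}$. The code is {\em Type~II} if this lattice is
even, and {\em Type~I} otherwise. A unimodular lattice is isometric to some
$A_k(C)$ exactly when it contains a $k$-frame (see~\cite[Section~2]{H15}).

The last assertion of the next lemma is \cite[Lemma~5.1]{Chapman} when
$4\mid n$.

\begin{lem}\label{lem:adm}
\begin{itemize}
\item[\rm (a)]
If a unimodular lattice in dimension $n$ contains a $k$-frame, then $k$ is
$n$-admissible.
\item[\rm (b)]
If $k$ is $n$-admissible, then there is an integer matrix $A$ with
$A^TA=kI_n$. For $n \ge 8$, it can be chosen with $\det A>0$ and with an
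entry $1$. A lattice in dimension $n$ with a $k'$-frame has a $kk'$-frame.
\end{itemize}
\end{lem}
\begin{proof}
(a) By (L1), the forms $I_n$ and $kI_n$ are rationally equivalent. Compare
their determinants and Hasse invariants.

(b) Use diagonal blocks of order $1$, $2$ or $4$, given by multiplication by
an integer, a Gaussian integer or an integral quaternion of norm $k$. If
$n\ge 8$, write $k-1$ as a sum of four squares, and use in eight of the
coordinates the multiplication by an integral octonion of norm $k$ and real
part $1$. The sign of $\det A$ is adjusted by negating a row. Applying $A$ to
a $k'$-frame gives a $kk'$-frame.
\end{proof}

\subsection{Number theoretical results}\label{sec:NT}

The following is a special case of a theorem of Watson~\cite{Watson} (see
also~\cite[Section~1.2]{BD}).

\begin{lem}\label{lem:Watson}
There is an absolute constant $c$ with the following property. Let $P$ be an
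integral lattice of rank between $6$ and $12$. If an integer
$m\ge c(\det P)^3$ is a norm in $P_p$ for all primes $p$, then it is a norm
in $P$.
\end{lem}

Let $m \ge 8$. Let $\widetilde G$ be the identity component of the group of
matrices $g\in\GL_m$ with $g^Tg=\mu(g)I_m$ for a scalar $\mu(g)$, and let $G$
be its quotient by the scalars. Put
$K_p=\widetilde G(\QQ_p)\cap \GL_m(\ZZ_p)$. Let $\|\Ad g\|_p$ be the largest
$p$-adic absolute value of an entry of $\Ad g=\mu(g)^{-1}\bigwedge^2 g$.

\begin{lem}[Oh~\cite{Oh}]\label{lem:Oh}
There is a constant $c(m)$ with the following property. Let $p$ be a prime,
and consider a unitary representation of $G(\QQ_p)$ in which no nonzero
vector is fixed by the image of $\Spin_m(\QQ_p)$. Then all $K_p$-fixed unit
vectors $v,w$ and all $g\in G(\QQ_p)$ satisfy
$|\langle gv,w\rangle|\le c(m)\|\Ad g\|_p^{-1/4}$.
\end{lem}

This is \cite[Theorem~1.1]{Oh} for the strongly orthogonal system consisting
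of the highest root. It applies because $G$ has rank at least $2$ over every
$\QQ_p$. The constant is uniform in $p$, because $K_p$ is hyperspecial for
odd $p$ and the Harish-Chandra function of $\mathrm{PGL}_2(\QQ_p)$ at
$\mathrm{diag}(p^a,1)$ is at most $(a+1)p^{-a/2}$.

\section{Construction of frames and embeddings}\label{sec:tools}

In this section, we prepare the three propositions from which
Theorem~\ref{thm:main} is derived. Vectors are written as columns.

\subsection{Frames in a fixed dimension}

Let $d\in\{3,5\}$, so that $2$ is not a square modulo $d$. Let $k$ be
$m$-admissible and prime to $d$. If $k$ is a square modulo $d$, put
$\delta=I_m$. Otherwise $m$ is even, and we let $\delta$ be the block
diagonal matrix with blocks
$\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$, so that
$\mu(\delta)=2$. In both cases, we fix $\sigma\in\ZZ_d^\times$ with
$\sigma^2\mu(\delta)=k$. The next proof follows the method
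of~\cite{COU,GMO}.

\begin{prop}\label{prop:fixed}
For $m\ge 8$, there is a constant $c'(m)$ with the following property. Let
$d,k,\delta,\sigma$ be as above. Let $q>1$ be a power of $d$, and suppose
that $k\ge c'(m)q^{16m^2}$. Let $M\subset\QQ^m$ be an odd unimodular lattice
with $M_d=\ZZ_d^m$. Then there is a rational matrix $D$ with
\[
D^TD=kI_m,\quad D\ZZ^m\subset M \quad\text{and}\quad
D\equiv\sigma\delta \pmod{q\ZZ_d}.
\]
\end{prop}
\begin{proof}
Implied constants depend only on $m$. Take $A$ as in
Lemma~\ref{lem:adm}~(b). Since $(D,\sigma)$ may be replaced by
$(-D,-\sigma)$, we may assume that $\det(\sigma\delta)=\det A$. Let $\Af$ be
the ring of finite adeles. By (L1), there is $h\in\SO_m(\Af)$ with
$h_p\ZZ_p^m=M_p$ for all $p$, and we may take $h_d=\sigma\delta A^{-1}$. Put
$U=\{u\in\prod_pK_p \mid u_d\equiv I_m \pmod q\}$, and let $H$ be the image of
$\Spin_m(\Af)$. We use the same letters for images in $G(\Af)$.

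It is sufficient to show that
\begin{equation}\label{eq:meet}
G(\QQ)\cap hUAU\ne\emptyset .
\end{equation}
Indeed, an element of this set lifts to $D=\lambda huAu'\in\widetilde G(\QQ)$
with $u,u'\in U$ and $\lambda\in\Af^\times$. After scaling $D$ by a rational
number, $\lambda$ is a unit at every prime. Then $\mu(D)=k$,
$D\ZZ^m\subset M$ and $D\equiv\lambda_d\sigma\delta \pmod q$. Comparing
multipliers gives $\lambda_d\equiv\pm1\pmod q$, so $D$ or $-D$ is as
required.

We first show that $h\in G(\QQ)HU$. Write the spinor norm of $h$ as $ab$,
where $a$ is a positive rational number and $b$ is a unit at every prime.
Replacing $(a,b)$ by $(2a,b/2)$ if necessary, we may assume that $b_d$ is a
square, at the cost that $b_2$ may not be a unit. Now $a$ is a spinor norm
from $\SO_m(\QQ)$. The spinor norms from $\SO_m(\ZZ_p)$ include all units, and
for $p=2$ they also include $2$. Hence, $b$ is a spinor norm from
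$U\cap\SO_m(\Af)$. Since $H$ is the kernel of the spinor norm, the claim
follows.

Give the compact space $X=G(\QQ)\backslash G(\Af)$ its invariant probability
measure. Let $f_1$ and $f_2$ be the indicator functions of the images of $hU$
and $U$, and let $\alpha_i=\int f_i$. Finite subgroups of $G(\QQ)$ have
bounded order, so $\alpha_i\gg q^{-m^2}$. The group $G(\Af)$ acts on $L^2(X)$
by right translation, and \eqref{eq:meet} follows if
$\langle Af_2,f_1\rangle>0$.

Write $f_i=f_i'+f_i''$, where $f_i'$ is $H$-invariant and $f_i''$ lies in the
orthogonal complement $L^2_{00}$ of the $H$-invariant functions. The group
$\Gamma=G(\Af)/G(\QQ)HU$ is finite and abelian, and $f_i'$ is obtained by
averaging $f_i$ over the fibers of $X\to\Gamma$. Both $h$ and $A$ are trivial
in $\Gamma$. Hence,
$\langle Af_2',f_1'\rangle=|\Gamma|\alpha_1\alpha_2\ge\alpha_1\alpha_2$.

By strong approximation for $\Spin_m$, Lemma~\ref{lem:Oh} applies to
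$L^2_{00}$ for every $p$. Let $p^v$ be the exact power of $p$ dividing $k$.
Since $kA^{-1}=A^T$, the exponents $a_1\le\dots\le a_m$ of the elementary
divisors of $A$ at $p$ satisfy $a_i+a_{m+1-i}=v$. As $a_1=0$ and
$a_2\le v/2$, we have $\|\Ad A\|_p\ge p^{v/2}$. Let $e_p$ be the projection
onto the $K_p$-fixed vectors, and let $A_p$ be the component of $A$ at $p$.
Then $e_pA_pe_p$ has norm at most $\min\{1,c(m)p^{-v/8}\}$ on $L^2_{00}$.
This is at most $p^{-v/16}$ unless $p^v$ is bounded in terms of $m$. The
functions $f_i''$ are $K_p$-fixed for all $p\mid k$, and the remaining
components of $A$ act unitarily and commute with these operators. Therefore,
\[
|\langle Af_2'',f_1''\rangle|\ll k^{-1/16}(\alpha_1\alpha_2)^{1/2}.
\]
This is smaller than $\alpha_1\alpha_2$ if $c'(m)$ is large enough.
\end{proof}

By (L1) and weak approximation, every odd unimodular lattice is isometric to
some $M$ with $M_d=\ZZ_d^m$. For $m\le8$, Lemma~\ref{lem:adm} applies
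directly. Thus, we obtain the following:

\begin{cor}\label{cor:fixed}
Fix $m$ and $d\in\{3,5\}$. Every odd unimodular lattice in dimension $m$
contains a $k$-frame for all sufficiently large $m$-admissible $k$ prime to
$d$.
\end{cor}

\subsection{Embeddings of lattices of small rank}

The first lemma belongs to the quadratic Waring problem, for which we refer
to~\cite{BCIL}. We need the number of squares to be linear in the rank.

\begin{lem}\label{lem:squares}
Let $F$ be a positive definite integral quadratic form on $\ZZ^r$. Suppose
that some basis has all GS norms at least $R\ge(5r)^{10}$, and that
$\det F\le R^{2r}$. Then $F$ is a sum of $10r$ squares of integral linear
forms.
\end{lem}
\begin{proof}
Let $a_1,\dots,a_r$ be the GS norms, and put
$t=\lfloor R^{1/4}\rfloor\ge R^{1/5}$. We eliminate the basis vectors in
order. At each stage, we have an integral form $E$ whose GS norms lie between
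$a_j/2$ and $a_j$ for the remaining indices $j$. Let $B$ be its bilinear
form. Let $b$ be the first remaining basis vector, say the $i$th, and put
$a=E(b)$. Let $\bar E(x)=E(x)-B(b,x)^2/a$, which is a form on the quotient by
$\ZZ b$.

Let $s$ be the largest integer with $1+t^2+\dots+t^{2s}\le a$. By Lagrange's
theorem, there is an integer vector
\[
u=(1,t,\dots,t^s,y_1,y_2,y_3,y_4)^T \quad\text{with } |u|^2=a,\
0\le y_j<t^{s+1}.
\]
We have $s\le \frac52\log a_i/\log R$. Hence, the numbers $c=s+5$ from all
stages add up to at most $10r$. The space $u^\perp$ has a basis of integer
vectors $w_h$ of norm at most $ct^2$. They are given by the relations
$t\cdot t^j-t^{j+1}=0$ and by the expansions of the $y_j$ in base $t$.

Since the first coordinate of $u$ is $1$, there is an integral linear map
$\lambda$ to $\ZZ^c$ with $\lambda(b)=u$ and $(u,\lambda(x))=B(b,x)$. Then
\[
\lambda(x)=\frac{B(b,x)}{a}\,u+\theta(x),\qquad
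\theta(x)=\sum_h\xi_h(x)w_h,
\]
where the $\xi_h$ are real linear forms vanishing at $b$. We are free to
change each $\xi_h$ by an integral linear form vanishing at $b$. By (L2),
applied to the dual lattice of $\bar E$, we can arrange that
$\xi_h(x)^2\le (r/R)\bar E(x)$ for all $x$. Then
\[
|\theta(x)|^2\le c^3t^2\frac rR\,\bar E(x)\le\frac{1}{2r}\bar E(x).
\]
The form $E-|\lambda|^2=\bar E-|\theta|^2$ is integral, is defined on the
quotient by $\ZZ b$, and lies between $(1-\frac1{2r})\bar E$ and $\bar E$. We
use it at the next stage. GS norms are monotone in the form, and
$(1-\frac1{2r})^r\ge\frac12$, so the condition on the GS norms persists.
After $r$ stages, the remaining form is zero.
\end{proof}

\begin{lem}\label{lem:vector}
There is an absolute constant $c_1$ with the following property. Let $L$ be a
unimodular lattice in dimension $n$, and let $m\ge n^{c_1}$ be an even
integer. Let $v_1,\dots,v_j\in L$ have norms at most $m^4$, where
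$1\le j\le10^{-5}n$. Then $L$ has a vector of norm $m$ orthogonal to all the
$v_i$.
\end{lem}
\begin{proof}
The sublattice of vectors orthogonal to all the $v_i$ is integral, has rank at
least $n-j$, and has determinant at most $m^{4j}$. Its successive minima,
measured as lengths, are at least $1$. By Minkowski's second theorem, their
product is at most $n^{n/2}m^{2j}$. Hence, for $h=\lceil3n/4\rceil$, the
$h$th minimum is at most $(n^{n/2}m^{2j})^{8/n}$. So this sublattice contains
a primitive sublattice $P$ of $L$ of rank $h$, with a basis of vectors of
length at most $\Lambda=n^5m^{1/6000}$.

By (L4), each $P_p$ contains a unimodular sublattice of rank at least $n/2$,
and hence one of rank $6$. Let $x_1,\dots,x_6$ be six of the basis vectors,
and let $\Delta\le\Lambda^{12}$ be their Gram determinant. By the Chinese
remainder theorem, there are $x_7,\dots,x_{12}\in P$ with coordinates in
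$[0,\Delta)$ whose Gram determinant is prime to $\Delta$. All twelve vectors
have length at most $\Lambda^{14}$. They generate a lattice $P'$ of rank
between $6$ and $12$ with $\det P'\le\Lambda^{336}$. Each $P'_p$ contains a
unimodular sublattice of rank $6$, hence a hyperbolic plane, and so it
represents $m$. Since $\Lambda^{1008}=n^{5040}m^{0.168}$,
Lemma~\ref{lem:Watson} applies if $c_1$ is large enough.
\end{proof}

From now on, we put $\varepsilon=10^{-7}$.

\begin{prop}\label{prop:embed}
There is an absolute constant $c_2$ with the following property. Let $L$ be
an odd unimodular lattice in dimension $n$, and let $S$ be a unimodular
lattice of rank $r$ with $1\le r\le\varepsilon n$. Let $q\ge1$ be odd, and let
$k\ge(qn)^{c_2}$ be prime to $q$. Suppose that $\varphi_0\in\Hom(S,L)$
satisfies $(\varphi_0x,\varphi_0y)\equiv k(x,y)\pmod q$ for all $x,y$. Then
there is $\varphi\in\Hom(S,L)$ with $\varphi\equiv\varphi_0\pmod q$ and
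$(\varphi x,\varphi y)=k(x,y)$ for all $x,y$.
\end{prop}
\begin{proof}
Let $m$ be the least power of $2$ exceeding $(qn)^{c_1+5}$. We choose $c_2$ so
that $k\ge m^6$. We first find $\psi\in\Hom(S,L)$ with
\begin{equation}\label{eq:psi}
\psi\equiv\varphi_0 \pmod q \quad\text{and}\quad
(\psi x,\psi y)\equiv k(x,y)\pmod{q^2m}.
\end{equation}
Modulo $q^2$, this is Hensel's lemma. By (L4), $L_2$ contains the orthogonal
sum of $r$ hyperbolic planes and a vector $e$ of odd norm. Choose an integral
linear form $l$ on $S$ with $l(x)\equiv k(x,x)\pmod2$. The form
$k(x,y)-(e,e)l(x)l(y)$ is even, so it is represented by the $r$ hyperbolic
planes. This solves the congruence modulo $m$, and the Chinese remainder
theorem gives $\psi$.

The lattice $\Hom(S,L)\cong S\otimes L$ is unimodular of rank at most $n^2$.
By (L3), after reducing $\psi$ modulo $q^2m$, its operator norm is at most
$q^2mn^4$. Again by (L3), the space generated by $\psi(S)$ is spanned by $r$
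lattice vectors of length at most $q^2mn^5\le m^2$. Repeated use of
Lemma~\ref{lem:vector} gives mutually orthogonal vectors
$h_1,\dots,h_{10r}\in L$ of norm $m$ that are orthogonal to $\psi(S)$.

By \eqref{eq:psi}, the form
\[
F(x)=\frac{k|x|^2-|\psi x|^2}{q^2m}
\]
on $S$ is integral, and it satisfies $k|x|^2/(2m^2)\le F(x)\le k|x|^2$. Thus,
$\det F\le k^r$, and by (L3) some basis has GS norms at least
$k/(2m^2r^2)\ge\sqrt k$ with respect to $F$. Lemma~\ref{lem:squares} with
$R=\sqrt k$ gives $F=\sum_{i=1}^{10r}\lambda_i^2$. The map
$\varphi x=\psi x+q\sum_i\lambda_i(x)h_i$ has the required properties.
\end{proof}

\subsection{Comparison with $\ZZ^n$}

Let $t$ be an odd positive integer. For unimodular lattices $L$ and $L'$ of
the same rank, we write $L\sim_{t,r}L'$ if they can be placed in one
Euclidean space so that the group $(L+L')/L$ is killed by $t$ and is generated
by at most $r$ elements. By duality, $(L+L')/L'$ is isomorphic to this group,
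so the relation is symmetric. It is compatible with orthogonal sums, in which
the numbers $r$ are added. If $L\sim_{t,r}L'$ and $L'\sim_{t',r'}L''$, then
$L\sim_{tt',r+r'}L''$. When $t$ and $t'$ are coprime, $r+r'$ can be replaced
by $\max\{r,r'\}$.

\begin{lem}\label{lem:split}
Let $L,S,n,r$ be as in Proposition~\ref{prop:embed}, and let $t\ge n^{c_2}$ be
odd. Then $L\sim_{t,r}S\oplus T$ for some unimodular lattice $T$.
\end{lem}
\begin{proof}
Proposition~\ref{prop:embed} with $q=1$ and $k=t^2$ gives a copy $S'$ of $S$
with $tS'\subset L$. Put $L'=S'+\{x\in L\mid (x,S')\subset\ZZ\}$. Its dual
is $\{y\in L+S'\mid(y,S')\subset\ZZ\}=L'$. Hence, $L'$ is unimodular, and the
unimodular sublattice $S'$ splits off. Finally, $(L+L')/L=(L+S')/L$.
\end{proof}

Splitting off copies of $\ZZ$ by Lemma~\ref{lem:split} reaches $\ZZ^n$ after
about $\log n$ steps, which gives the denominator $n^{O(\log n)}$. We reduce
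the number of steps to a constant by performing most of them simultaneously.
This is a finite version of the Eilenberg swindle, and it resembles the device
used for commutators in~\cite{DV}.

\begin{prop}\label{prop:close}
There are a finite set $\cP$ of primes congruent to $1$ modulo $8$ and an
absolute constant $c_3$ with the following property. If $n$ is sufficiently
large, then every odd unimodular lattice $L$ in dimension $n$ satisfies
$L\sim_{N,\varepsilon n/4}\ZZ^n$ for some $N\le n^{c_3}$ whose set of prime
divisors is $\cP$.
\end{prop}
\begin{proof}
Put $\eta=\varepsilon/12$. Let $t\ge n^{c_2}$ be prime to $6$, and let $M$ be
zero or an odd unimodular lattice, of rank $\rho\le n$. We claim that
\begin{equation}\label{eq:step}
M\sim_{t,\min\{\rho,\eta n\}}\ZZ^{\rho-\rho'}\oplus M',
\end{equation}
where $M'$ is zero or odd unimodular, of rank $\rho'\le(1-\eta/2)\rho$. If
$\rho\ge4/\eta$, apply Lemma~\ref{lem:split} with
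$S=\ZZ^{\lfloor\eta\rho\rfloor}$, and put $M'=\ZZ\oplus T$. If $\rho<4/\eta$,
then $M$ has a $t^2$-frame by Corollary~\ref{cor:fixed}, since $n$ is large.
In this case, we take $M'=0$.

Fix $s$ with $(1-\eta/2)^s\le\eta^2/2$, and fix a set
$\cP=\{p_0,\dots,p_s\}$ of $s+1$ primes congruent to $1$ modulo $8$. Let $t_i$
be the least power of $p_i$ that is at least $n^{c_2}$. Applying
\eqref{eq:step} successively with $t_1,\dots,t_s$, we obtain
\[
L\sim_{t_1\cdots t_s,\,\eta n}M_0\oplus\ZZ^{n-\rho},
\]
where $M_0$ has rank $\rho\le\eta^2n/2$.

Now apply \eqref{eq:step} repeatedly with $t=t_0$, to obtain
$M_{i+1}=M_i'$ until $M_e=0$. The ranks of $M_0,\dots,M_e$ add up to at most
$2\rho/\eta\le\eta n$. Put $S=M_1\oplus\dots\oplus M_e$. The orthogonal sum
of the relations \eqref{eq:step} for $M_0,\dots,M_{e-1}$ is
\[
M_0\oplus S\sim_{t_0,\eta n}\ZZ^\rho\oplus S .
\]
The rank of $S$ is at most $\eta n\le\varepsilon(n-\rho)$. By
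Lemma~\ref{lem:split}, we have $\ZZ^{n-\rho}\sim_{t_0,\eta n}S\oplus T$ for
some $T$ (this is trivial if $S=0$). Hence,
\[
M_0\oplus\ZZ^{n-\rho}\ \sim\ M_0\oplus S\oplus T\ \sim\
\ZZ^\rho\oplus S\oplus T\ \sim\ \ZZ^n,
\]
where each $\sim$ stands for $\sim_{t_0,\eta n}$. The assertion follows with
$N=t_0^3t_1\cdots t_s$.
\end{proof}

\section{Frames of unimodular lattices and self-dual $\ZZ_k$-codes}
\label{sec:main}

In this section, we first determine the $k$-frames of all unimodular lattices
for $k$ above a polynomial threshold, and we bound this threshold from below.
Then we turn to dimension $48$.

\subsection{Frames of arbitrary unimodular lattices}

\begin{thm}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Let $L$ be a
unimodular lattice in dimension $n$, and let $k\ge n^{c_0}$ be an integer.
If $L$ is odd, then $L$ contains a $k$-frame if and only if $k$ is
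$n$-admissible. If $L$ is even, then $L$ contains a $k$-frame if and only if
$k$ is even.
\end{thm}
\begin{proof}
The conditions are necessary by Lemma~\ref{lem:adm}~(a). For the converse, we
may assume that $n\ge2$, and we enlarge $c_0$ whenever needed.

\smallskip
{\em Step 1: reductions.}
Suppose that $L$ is even, so that $8\mid n$. Choose $v\in L\setminus2L$ with
$4\mid(v,v)$, and $y\in L$ with $(v,y)$ odd. One of $v/2$ and $v/2+y$ has odd
norm. Adjoining it to $\{x\in L\mid (x,v)\in2\ZZ\}$ gives an odd unimodular
lattice whose even sublattice lies in $L$. A $(k/2)$-frame $\{f_i\}$ of this
lattice gives the $k$-frame $\{f_{2i-1}\pm f_{2i}\}$ of $L$. Hence, we may
assume that $L$ is odd.

For one $d\in\{3,5\}$, the part of $k$ prime to $d$ is at least $\sqrt k$.
This part and its cofactor are both $n$-admissible. By
Lemma~\ref{lem:adm}~(b), we may assume that $d\nmid k$. By
Corollary~\ref{cor:fixed}, we may also assume that $n$ is sufficiently large.

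By Proposition~\ref{prop:close}, we can place $L$ so that
$N\ZZ^n\subset L\subset N^{-1}\ZZ^n$ and $(L+\ZZ^n)/\ZZ^n$ has at most $r/2$
generators, where $r=2\lfloor\varepsilon n/4\rfloor$. In particular,
$L_p=\ZZ_p^n$ for $p\notin\cP$.

\smallskip
{\em Step 2: local splitting.}
Let $\ell\in\cP$. Then $-1$ and $2$ are squares in $\ZZ_\ell$, and so a
hyperbolic plane over $\ZZ_\ell$ has an orthonormal basis. By (L5), there are
orthonormal vectors $u_1,\dots,u_r\in\ZZ_\ell^n$ such that $L_\ell$ is the sum
of lattices on the planes $\langle u_{2i-1},u_{2i}\rangle$ and of the
orthogonal complement of these planes in $\ZZ_\ell^n$. Let $u$ be the matrix
with columns $u_i$, and let $e$ consist of the first $r$ columns of $I_n$. By
(L4), the orthogonal complement of the columns of $e$ and $u$ contains a
unimodular lattice of rank at least $n-4r>r$. Hence, there is an $n\times r$
matrix $w$ over $\ZZ_\ell$ with $w^Tw=I_r$ and $w^Te=w^Tu=0$. The matrix
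\[
g_\ell=\bigl(I_n-(u-w)(u-w)^T\bigr)\bigl(I_n-(e-w)(e-w)^T\bigr)
\]
is orthogonal and integral, and $g_\ell e=u$.

Divide the $n$ coordinates into consecutive blocks of size $8$, except that
the last block has size $m\in\{8,\dots,15\}$ with $m\equiv n\pmod 8$. Then
$g_\ell^{-1}L_\ell$ is the orthogonal sum of its intersections with the
blocks.

\smallskip
{\em Step 3: rational approximation.}
Let $a$ be the least integer with $d^{2a}\ge(N^2n)^{c_2}$. We apply
Proposition~\ref{prop:embed} to $\ZZ^r$ and $\ZZ^n$, with modulus $N^2$ and
multiplier $d^{2a}$. It gives $n\times r$ integer matrices $F_1,F_2$ with
$F_i^TF_i=d^{2a}I_r$ and
\[
F_1\equiv\frac{d^a(e-w)}{\sqrt2},\qquad F_2\equiv\frac{d^a(u-w)}{\sqrt2}
\pmod{N^2\ZZ_\ell}
\]
for every $\ell\in\cP$, where $u$ and $w$ depend on $\ell$. Put
\[
\gamma=(I_n-2d^{-2a}F_2F_2^T)(I_n-2d^{-2a}F_1F_1^T).
\]
This is a rational orthogonal matrix, and $d^{4a}\gamma$ is integral.
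Moreover, $\gamma\equiv I_n\pmod{2\ZZ_2}$ and
$\gamma\equiv g_\ell\pmod{N^2\ZZ_\ell}$. A matrix congruent to $I_n$ modulo
$N^2$ preserves every lattice between $N\ZZ_\ell^n$ and $N^{-1}\ZZ_\ell^n$.
Hence, $\gamma^{-1}L_\ell=g_\ell^{-1}L_\ell$.

Let $M\subset\QQ^n$ be the lattice with $M_\ell=\gamma^{-1}L_\ell$ for
$\ell\in\cP$ and $M_p=\ZZ_p^n$ for $p\notin\cP$. Then $M$ is an orthogonal sum
of odd unimodular lattices, one on each block. Also, $\gamma M_p=L_p$ for all
$p\ne d$.

\smallskip
{\em Step 4: the frame.}
Put $q=d^{8a}$, which is bounded by a fixed power of $n$. The integer $k$ is
admissible for each block size. Define $\delta$ and $\sigma$ for dimension $n$
as before Proposition~\ref{prop:fixed}. Since the block sizes are at most
$15$, that proposition applies to all blocks if $c_0$ is large enough. It
gives a block diagonal matrix $D$ with $D^TD=kI_n$, $D\ZZ^n\subset M$ and
$D\equiv\sigma\delta\pmod{q\ZZ_d}$. Put
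\[
X=\gamma D\delta^{-1}\gamma^{-1}\delta .
\]
Then $X^TX=kI_n$. We show that $X\ZZ_p^n\subset L_p$ for every prime $p$.

Let $p\ne d$. The matrix $\delta^{-1}\gamma^{-1}\delta$ is integral at $p$.
This is clear for odd $p$. For $p=2$, it follows because
$\gamma^{-1}\equiv I_n\pmod 2$ and $2\delta^{-1}$ is integral. Hence,
$X\ZZ_p^n\subset\gamma M_p=L_p$.

Let $p=d$. Write $D\delta^{-1}=\sigma I_n+qY$, where $Y$ is integral at $d$.
Then $X=(\sigma I_n+q\gamma Y\gamma^{-1})\delta$ is integral at $d$, and
$L_d=\ZZ_d^n$.

Therefore, the columns of $X$ form a $k$-frame of $L$.
\end{proof}

Let $\mu_{\rm I}(n)$ and $\mu_{\rm II}(n)$ be the largest minimum norms of odd
and even unimodular lattices in dimension $n$, respectively. If $k$ exceeds
these numbers, then every self-dual $\ZZ_k$-code $C$ of length $n$ has
$d_E(C)=k\min(A_k(C))$. This gives the following:

\begin{cor}\label{cor:codes}
Let $n\ge2$, and let $k\ge n^{c_0}$ be $n$-admissible. The largest minimum
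Euclidean weight of a Type~I $\ZZ_k$-code of length $n$ is $k\mu_{\rm I}(n)$.
If $8\mid n$ and $k$ is even, then the largest minimum Euclidean weight of a
Type~II $\ZZ_k$-code of length $n$ is $k\mu_{\rm II}(n)$.
\end{cor}

\begin{rem}
Even unimodular lattices with minimum norm $8$ exist in dimensions
$72$~\cite{Nebe}, $80$~\cite{BN} and $88$~\cite{Sak}. Hence, extremal Type~II
$\ZZ_{2k}$-codes of these lengths exist for all but finitely many $k$. For
length $72$, the result of~\cite{HM} covers only even $k$.
\end{rem}

\subsection{A lower bound on the threshold}

For most of the lattices studied in~\cite{H15}, there is a $k$-frame whenever
$k\ge\min(L)$. Since $\min(L)\le n$, the next theorem shows that this pattern
does not continue in large dimensions.

\begin{thm}\label{thm:lower}
For every sufficiently large $n$, there is an $n$-admissible integer
$k\ge n^2/800$ such that some odd unimodular lattice in dimension $n$ contains
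no $k$-frame. In particular, Theorem~\ref{thm:main} is false for $c_0<2$.
\end{thm}
\begin{proof}
Choose a prime $p$ with $n/28.28\le p\le n/28.2$, and put $k=p^2$. A
unimodular lattice with a $k$-frame is isometric to a lattice $L$ with
$p\ZZ^n\subset L\subset p^{-1}\ZZ^n$. We count these $L$.

The image $W$ of $pL$ in $\FF_p^n$ is totally isotropic, say of dimension
$j\le n/2$, and $L\cap\ZZ^n$ is the preimage of $W^\perp$. The lattice $L$ is
generated by $L\cap\ZZ^n$ and vectors $x_i/p$, where the $x_i$ lift a fixed
basis of $W$ and have inner products divisible by $p^2$. Modulo
$p(L\cap\ZZ^n)$, the lifts depend on $j^2$ parameters in $\FF_p$, subject to
$j(j+1)/2$ independent linear conditions. So each $W$ arises from at most
$p^{j(j-1)/2}$ lattices.

A nondegenerate quadratic space of dimension $u\ge1$ over $\FF_p$ has at most
$2p^{u-1}$ isotropic vectors, and $|\GL_j(\FF_p)|\ge p^{j^2}/2$. Choosing a
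basis one vector at a time, we see that the number of $W$ is at most
$2p^{-j^2}\prod_{i=0}^{j-1}2p^{n-i-1}$. Hence, the number of $L$ is at most
\[
\sum_{j\le n/2}2^{j+1}p^{j(n-1-j)}\le2^{n+2}p^{n^2/4}.
\]
On the other hand, the number of classes of odd unimodular lattices is at
least the mass of the genus, which is
$\bigl(n/(2\pi e^{3/2})\bigr)^{n^2/4}e^{O(n\log n)}$~\cite[Chapter~II]{MH}.
Since $2\pi e^{3/2}<28.17$, the mass is the larger quantity for large $n$.
\end{proof}

\subsection{Type~I $\ZZ_k$-codes of length 48}

In this subsection, vectors are rows. We identify $(r_0,\dots,r_{11})$ with
the element $\sum r_ix^i$ of $\ZZ[x]/(x^{12}+1)$, and also with the
negacirculant matrix having this first row. Transposition corresponds to
$\bar f(x)=f(x^{-1})$. For two such elements, put
\[
[f,g]=\begin{pmatrix}f&g\\-\bar g&\bar f\end{pmatrix},
\]
which is an integer matrix of order $24$. Let $W=[a_1,a_2]$, where
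\begin{align*}
a_1&=(0,1,1,1,2,-1,1,-1,2,1,1,1),\\
a_2&=(-2,-1,2,-1,-1,-2,0,1,0,2,-1,-1).
\end{align*}
This is the matrix $D_{24}$ of~\cite[Table~1]{H15}, and it satisfies $W^T=-W$
and $WW^T=39I_{24}$. We consider the odd unimodular lattice
\[
L_{48}=\frac1{\sqrt5}\{(y,z)\in\ZZ^{24}\times\ZZ^{24}\mid z\equiv yW \pmod5\},
\]
which is denoted by $A_5(C_{48,5}(D_{24}))$ in~\cite{H15}. We quote the
following:

\begin{lem}[{\cite[Lemma~3.3 and Table~2]{H15}}]\label{lem:H}
The lattice $L_{48}$ has minimum norm $5$. It contains a $k$-frame for every
$k\ge5$ that has a prime divisor outside $\{2,3,7,17\}$.
\end{lem}

Since $W^2\equiv I_{24}\pmod5$, the map $(y,z)\mapsto(z,y)$ is an automorphism
of $L_{48}$. We use frames that are invariant under it.

\begin{lem}\label{lem:UV}
Let $U$ and $V$ be integer matrices of order $24$ with $V\equiv UW\pmod5$ and
$(U\pm V)(U\pm V)^T=5kI_{24}$ for both signs. Then the rows of
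\[
\frac1{\sqrt5}\begin{pmatrix}U&V\\V&U\end{pmatrix}
\]
form a $k$-frame of $L_{48}$.
\end{lem}
\begin{proof}
The rows lie in $L_{48}$, since also $U\equiv VW\pmod 5$. The two equations
give $UU^T+VV^T=5kI_{24}$ and $UV^T+VU^T=0$.
\end{proof}

For $U=[u_1,u_2]$ and $V=[v_1,v_2]$, we have $UW=[w_1,w_2]$ with
$w_1=u_1a_1-u_2\bar a_2$ and $w_2=u_1a_2+u_2\bar a_1$. The hypotheses of
Lemma~\ref{lem:UV} become
\begin{gather}
v_1\equiv w_1,\quad v_2\equiv w_2\pmod5,\label{eq:cong}\\
(u_1\pm v_1)\overline{(u_1\pm v_1)}+(u_2\pm v_2)\overline{(u_2\pm v_2)}=5k.
\label{eq:norm}
\end{gather}
Table~\ref{Tab:48} gives solutions for $k=6,7,9,17$. It also lists $w_1$ and
$w_2$, so that \eqref{eq:cong} can be read off. To check \eqref{eq:norm},
write $f\bar f=b_0+\sum_{i=1}^5b_i(x^i+x^{-i})$ and
$b(f)=(b_0,\dots,b_5)$. The values $b(u_1\pm v_1)$ and $b(u_2\pm v_2)$ are
given in Table~\ref{Tab:auto}, and in each row they add up to
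$(5k,0,0,0,0,0)$.

\begin{table}[thbp]
\caption{$k$-frames of $L_{48}$}
\label{Tab:48}
\begin{center}
{\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|l|l}
\noalign{\hrule height0.8pt}
$k$ & & \multicolumn{1}{c|}{$i=1$} & \multicolumn{1}{c}{$i=2$}\\
\hline
 & $u_i$ & $(0,-1,0,1,0,1,1,0,1,0,0,0)$
         & $(-1,-1,-1,0,-1,-1,2,0,-1,0,0,1)$\\
6& $v_i$ & $(0,1,0,-1,1,-1,1,0,0,-1,1,1)$
         & $(0,1,-1,0,-1,0,1,1,0,0,0,-1)$\\
 & $w_i$ & $(-5,1,-5,-1,-14,-6,11,0,0,9,1,6)$
         & $(-5,1,4,0,4,5,1,1,0,0,0,4)$\\
\hline
 & $u_i$ & $(0,1,0,1,-1,0,0,0,-1,1,1,-1)$
         & $(-1,-1,-1,0,0,0,0,0,-1,0,1,1)$\\
7& $v_i$ & $(2,0,0,0,0,1,0,0,0,2,-1,-1)$
         & $(-1,1,0,1,-1,-1,0,-1,0,1,-2,0)$\\
 & $w_i$ & $(2,-5,0,0,0,1,0,5,-5,7,4,4)$
         & $(-6,6,5,6,-1,4,-5,-1,10,6,3,5)$\\
\hline
 & $u_i$ & $(3,-1,0,1,0,0,-1,1,1,1,-1,-1)$
         & $(-1,-1,1,1,-1,0,0,0,-1,0,-1,-1)$\\
9& $v_i$ & $(-1,0,1,0,-1,1,-1,1,0,1,2,-1)$
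         & $(1,1,0,1,0,0,0,1,0,0,0,-2)$\\
 & $w_i$ & $(-6,0,16,0,-1,-9,4,-4,10,6,-3,4)$
         & $(-9,6,5,-9,-10,-5,0,1,-5,5,0,3)$\\
\hline
  & $u_i$ & $(0,2,0,2,1,0,1,1,2,0,0,2)$
          & $(0,1,0,-1,0,0,3,0,0,1,-2,-1)$\\
17& $v_i$ & $(-2,0,1,3,0,2,-3,-1,1,-1,-1,-2)$
          & $(0,0,0,2,-2,-1,0,1,0,2,0,0)$\\
  & $w_i$ & $(-17,10,-4,-2,0,2,2,-6,-4,14,-1,13)$
          & $(5,-10,0,2,-2,4,-5,-9,-15,-8,0,-5)$\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

\begin{table}[thbp]
\caption{Verification of \eqref{eq:norm}}
\label{Tab:auto}
\begin{center}
{\footnotesize
\begin{tabular}{c|c|l|l}
\noalign{\hrule height0.8pt}
$k$ & Sign & \multicolumn{1}{c|}{$b(u_1\pm v_1)$}
           & \multicolumn{1}{c}{$b(u_2\pm v_2)$}\\
\hline
6 & $+$ & $(9,-1,4,-1,3,0)$    & $(21,1,-4,1,-3,0)$\\
  & $-$ & $(17,-3,-4,1,1,2)$   & $(13,3,4,-1,-1,-2)$\\
\hline
7 & $+$ & $(22,1,-2,-4,4,-3)$  & $(13,-1,2,4,-4,3)$\\
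  & $-$ & $(14,-3,2,-6,2,-1)$  & $(21,3,-2,6,-2,1)$\\
\hline
9 & $+$ & $(27,-2,0,-4,-7,2)$  & $(18,2,0,4,7,-2)$\\
  & $-$ & $(31,-4,2,0,-1,4)$   & $(14,4,-2,0,1,-4)$\\
\hline
17& $+$ & $(54,4,6,-8,12,4)$   & $(31,-4,-6,8,-12,-4)$\\
  & $-$ & $(54,0,-2,8,4,8)$    & $(31,0,2,-8,-4,-8)$\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

The pair $(U,V)=(I_{24},W)$ gives an $8$-frame. Every $k\ge5$ not covered by
Lemma~\ref{lem:H} is divisible by one of $6,7,8,9,17$. Together with
Lemma~\ref{lem:adm}~(b), this proves the following:

\begin{thm}\label{thm:48}
$L_{48}$ contains a $k$-frame if and only if $k\ge5$.
\end{thm}

A Type~I $\ZZ_k$-code $C$ of length $48$ satisfies $d_E(C)\le5k$, and it is
called {\em near-extremal} when equality holds~\cite[Section~2.4]{H15}. Such
codes are known for $k=2,3,4$~\cite[Section~4.9]{H15}. For $k\ge5$, they are
given by Theorem~\ref{thm:48}. Thus, we obtain the following:

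\begin{cor}\label{cor:48}
A near-extremal Type~I $\ZZ_k$-code of length $48$ exists for every integer
$k\ge2$. In particular, there is a Type~I $\ZZ_{17}$-code of length $48$ with
minimum Euclidean weight $85$.
\end{cor}

Theorems~\ref{thm:main} and~\ref{thm:lower} show that the threshold for frames
grows polynomially with the dimension, but they do not determine the exponent.
We do not know whether Theorem~\ref{thm:main} holds with $n^{2+o(1)}$ in place
of $n^{c_0}$.

\end{document}
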